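\documentclass[11pt]{amsart}
\usepackage{times}
\usepackage{amssymb,amsfonts,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\EE{\mathbb E}
\newcommand\PP{\mathbb P}
\newcommand\RR{\mathbb R}
\newcommand\cP{\mathcal P}
\newcommand\cF{\mathcal F}
\newcommand\cB{\mathcal B}
\newcommand\av[1]{\langle #1\rangle}

\begin{document}

\title[Optimal rate for convex McKean-Vlasov control]{The Optimal Rate of Convergence for Convex Controlled McKean-Vlasov Dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the optimal control of McKean-Vlasov dynamics in $\RR^d$ under the convexity and Lipschitz assumptions of Carmona and Delarue, which allow for a controlled and degenerate volatility. We prove that the optimal cost of $N$ cooperating players converges at the rate $N^{-2/\max(d,4)}$, that Lipschitz closed loop controls are optimal up to the same error, and that the rate cannot be improved in any dimension. On the way, we show that the solution of the associated forward-backward system is a function of the state with linear growth, and we remove the logarithm from the Fournier-Guillin estimate of the quadratic Wasserstein distance in dimension four.
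\end{abstract}

\maketitle

\section{\textbf{Introduction}}

This paper determines how fast the optimal cost $V^N$ of $N$ cooperating players approaches the optimal cost $J$ of a controlled McKean-Vlasov equation, when the dynamics are linear and the costs are convex with Lipschitz derivatives. The setting is that of Carmona and Delarue \cite{CD}, whose assumptions (B1-4) we leave unchanged. As in \cite{Book}, the initial states may be random.

Carmona and Delarue solve the limiting problem through a forward-backward stochastic differential equation (FBSDE), and prove that $V^N\to J$. When the volatility is not controlled, they show that the limiting feedback is optimal for $N$ players up to an error $O(N^{-1/(d+4)})$, where $d$ is the dimension of the state; see \cite[Theorems 5.1, 6.1 and 6.2]{CD}. Their error is of the order of the Wasserstein distance between the law of the optimal state and an empirical sample of that law. The estimates of Fournier and Guillin \cite{FG} thus improve it to $N^{-1/\max(d,4)}$, with a logarithm when $d=4$; see also \cite[Vol.~II, Chapter 6]{Book}. We know of no better bound under (B1-4). For a controlled volatility, \cite{CD} gives neither an explicit rate nor a feedback. The obstacle is the representation of the martingale integrand $Z$ of the FBSDE as a function of the state.

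We show that the right order is the \emph{square} of this Wasserstein distance. Our main result, Theorem \ref{th:main}, states that
\[
|V^N-J|\le C\,N^{-2/\max(d,4)}
\]
under (B1-4) alone, that Lipschitz closed loop controls attain the same accuracy even if the volatility is controlled, and that the rate is optimal for every $d$. Two ingredients may be useful elsewhere. Theorem \ref{th:structure} complements the existence theorem of \cite{CD}: the process $Z$ is a function of the state, with linear growth, although this function need not be Lipschitz. Theorem \ref{th:empirical} removes the logarithm from the bound of \cite{FG} for $W_2$ in dimension four.

Other sharp rates are known under different assumptions. The rate is $1/N$ when the value function is smooth \cite{GPW}, locally in the region of strong regularity \cite{CJMS}, and, in the work of Jackson and Lacker \cite{JL}, for displacement convex costs with bounded second derivatives in the measure and additive noise. Our examples show that convexity and Lipschitz derivatives are not enough for this rate. For non-convex costs on the torus which are Lipschitz for $W_1$, and for a non-degenerate additive noise, Munoz \cite{Munoz} proved that the optimal rate is $N^{-1/d}$ when $d\ge3$, following \cite{CDJS,DDJ}. With a controlled volatility, Lacker \cite{Lacker} proved qualitative convergence and the existence of Markovian optimizers, while \cite{JT,BH} give rates for open loop equilibria of monotone games.

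Two questions remain open. First, our feedback is always a function of the player's own state and of the empirical mean. We can dispense with the mean when the volatility does not depend on the control, or does not depend on the mean, and in some further cases, but not in general. Second, for $d\le3$ the example showing optimality has a random initial state. For $d\le 3$ and a deterministic initial state, we determine the optimal exponent only when the noise is additive and non-degenerate (Proposition \ref{pr:lowdim}).

\section{\textbf{Probabilistic Set-Up}}

We write $\cP_q$ for the set of probability measures on $\RR^d$ with a finite moment of order $q$, $W_2$ for the quadratic Wasserstein distance, $\bar\mu$ for the mean of $\mu$, and $\|\mu\|_2^2$ for its second moment. A function $\phi$ on $\cP_2$ is lifted to the space $L^2$ of square integrable $\RR^d$-valued random variables over an atomless Polish probability space by setting $\tilde\phi(\xi)=\phi(\PP_\xi)$. The derivative $\partial_\mu\phi$ is defined by $D\tilde\phi(\xi)=\partial_\mu\phi(\PP_\xi)(\xi)$.

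\subsection{Technical Assumptions}
Controls take values in $\RR^k$, and the noise has dimension $m$. The following conditions restate (B1-4) of \cite{CD} and are in force throughout. The constants $L$ and $\lambda$ are positive.
\vskip 3pt

(B1) The drift and the volatility take values in $\RR^d$ and $\RR^{d\times m}$, and are given by
\begin{align*}
b(t,x,\mu,\alpha)&=b_0(t)+b_1(t)\bar\mu+b_2(t)x+b_3(t)\alpha,\\
\sigma(t,x,\mu,\alpha)&=\sigma_0(t)+\sigma_1(t)\bar\mu+\sigma_2(t)x+\sigma_3(t)\alpha,
\end{align*}
with bounded measurable coefficients on $[0,T]$.

(B2) The costs $f(t,x,\mu,\alpha)$ and $g(x,\mu)$ are measurable. The liftings of $f(t,\cdot)$ and $g$ are Fr\'echet differentiable. Their values and derivatives at the origin are bounded by $L$.

(B3) The derivatives of these liftings are $L$-Lipschitz continuous.

(B4) The liftings of $g$ and of $f(t,\cdot)-\lambda|\alpha|^2$ are convex.
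\vskip 3pt

We fix an initial law $\mu_0\in\cP_q$ with $q>4$. The case considered in \cite{CD} is $\mu_0=\delta_{x_0}$.

\subsection{The Two Control Problems}
Let $X_0$ have law $\mu_0$, let $W$ be an independent Brownian motion, and let $(\cF_t)$ be the augmented filtration they generate. By \cite[Theorem 5.1 and Lemma 5.6]{CD}, there is a unique square integrable adapted solution $(X,Y,Z,\alpha)$ of
\begin{equation}\label{eq:fbsde}
\begin{split}
dX_t&=b(t,X_t,\mu_t,\alpha_t)dt+\sigma(t,X_t,\mu_t,\alpha_t)dW_t,\\
dY_t&=-\bigl[K_t+b_2^\dagger Y_t+\sigma_2^\dagger Z_t+\EE[c_t]\bigr]dt+Z_tdW_t,\\
Y_T&=\partial_xg(X_T,\mu_T)+\tilde\EE[\partial_\mu g(\tilde X_T,\mu_T)(X_T)],\\
0&=\partial_\alpha f(t,X_t,\mu_t,\alpha_t)+b_3^\dagger Y_t+\sigma_3^\dagger Z_t .
\end{split}
\end{equation}
Here $\mu_t=\PP_{X_t}$, a tilde denotes an independent copy, and
\[
K_t=\partial_xf(t,X_t,\mu_t,\alpha_t)+\tilde\EE[\partial_\mu f(t,\tilde X_t,\mu_t,\tilde\alpha_t)(X_t)],
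\qquad c_t=b_1^\dagger Y_t+\sigma_1^\dagger Z_t .
\]
By \cite[Theorem 4.6]{CD}, the optimal cost of the McKean-Vlasov problem is
\[
J=\EE\Bigl[\int_0^Tf(t,X_t,\mu_t,\alpha_t)dt+g(X_T,\mu_T)\Bigr].
\]

Let $(W^i,X^i,Y^i,Z^i,\alpha^i)_{i\ge1}$ be independent copies of $(W,X,Y,Z,\alpha)$, and let $\mu^N_t$ be the empirical measure of $X^1_t,\dots,X^N_t$. A strategy is a square integrable process $\beta=(\beta^1,\dots,\beta^N)$ which is progressively measurable for the filtration generated by $(X^i_0,W^i)_{i\le N}$. It drives the states
\begin{equation}\label{eq:players}
dU^i_t=b(t,U^i_t,\nu^N_t,\beta^i_t)dt+\sigma(t,U^i_t,\nu^N_t,\beta^i_t)dW^i_t,\qquad U^i_0=X^i_0,
\end{equation}
where $\nu^N_t$ is the empirical measure of $U_t^1,\dots,U_t^N$. We set
\[
J^N(\beta)=\frac1N\sum_{i=1}^N\EE\Bigl[\int_0^Tf(t,U^i_t,\nu^N_t,\beta^i_t)dt+g(U^i_T,\nu^N_T)\Bigr],
\qquad V^N=\inf_\beta J^N(\beta).
\]
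All the strategies constructed below are exchangeable. Our results therefore also hold if the infimum is restricted to exchangeable strategies, as it is in \cite{CD}.

\subsection*{Useful Notations}
For a family $(x^i)_{i\le N}$, we write $\av{x}=N^{-1}\sum_ix^i$. We set $\underline\alpha=(\alpha^1,\dots,\alpha^N)$ and $\|\beta\|^2=\EE\int_0^T\av{|\beta_t|^2}dt$. The positive constants $C$ and $c$ may depend on the data and on $\mu_0$, but never on $N$ or on the strategy. Finally,
\[
r_N=N^{-2/\max(d,4)},\qquad \varepsilon_N=\frac1N+\sup_{0\le t\le T}\EE\bigl[W_2^2(\mu^N_t,\mu_t)\bigr].
\]

\section{\textbf{Preliminaries}}

\subsection{Convex Functions of Measures}
We call $\phi$ \emph{$L$-smooth} if $D\tilde\phi$ is $L$-Lipschitz. By \cite[Lemma 3.2]{CD} and the estimate which follows it, $\partial_\mu\phi(\mu)$ then has an $L$-Lipschitz version, which we always use, and
\begin{equation}\label{eq:lip}
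\|\partial_\mu\phi(\mu)-\partial_\mu\phi(\nu)\|_{L^2(\mu)}\le2L\,W_2(\mu,\nu).
\end{equation}
Comparing the value of this version at $y$ with its norm in $L^2(\mu)$ gives
\begin{equation}\label{eq:growth}
|\partial_\mu\phi(\mu)(y)|\le\|D\tilde\phi(0)\|+L(|y|+2\|\mu\|_2).
\end{equation}
The gradient structure of $\partial_\mu\phi(\mu)$ is well known, see \cite{GT} and \cite[Vol.~I, Chapter 5]{Book}. We need it in the following form.

\begin{lemma}\label{le:potential}
Let $\phi$ be $L$-smooth with a convex lifting, and let $\mu\in\cP_2$. There is a convex function $\psi$ on $\RR^d$ with $\psi(0)=0$, whose gradient is $L$-Lipschitz and equals $\partial_\mu\phi(\mu)$ on the support of $\mu$. It satisfies
\begin{equation}\label{eq:flat}
\Bigl|\phi(\nu)-\phi(\mu)-\int\psi\,d(\nu-\mu)\Bigr|\le L\,W_2^2(\mu,\nu),\qquad\nu\in\cP_2 .
\end{equation}
If $\phi$ and $\mu$ depend measurably on $t\in[0,T]$, and if $\|D\tilde\phi_t(0)\|+\|\mu_t\|_2$ is square integrable in $t$, then $\psi$ can be chosen jointly measurable, with these properties for almost every $t$.
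\end{lemma}

\begin{proof}
For $\theta\in(0,1)$, let $\mu_\theta^y=(1-\theta)\mu+\theta\delta_y$ and $\psi_\theta(y)=\theta^{-1}\phi(\mu^y_\theta)$. We have $\theta\psi_\theta(y)=\tilde\phi(\xi\mathbf 1_{A^c}+y\mathbf 1_A)$, where $A$ has probability $\theta$ and $\xi$ has law $\mu$ and is independent of $A$. Hence $\psi_\theta$ is convex, and its gradient $\nabla\psi_\theta(y)=\partial_\mu\phi(\mu_\theta^y)(y)$ is $L$-Lipschitz. By \eqref{eq:lip}, the $2L$-Lipschitz function $\partial_\mu\phi(\mu^y_\theta)-\partial_\mu\phi(\mu)$ tends to $0$ in $L^2(\mu)$ as $\theta\to0$, and so at each point of the support of $\mu$. Thus
\begin{equation}\label{eq:version}
\partial_\mu\phi(\mu)(y)=\lim_{\theta\to0}\nabla\psi_\theta(y),\qquad y\in\operatorname{supp}\mu .
\end{equation}
Any locally uniform limit point of $\psi_\theta-\psi_\theta(0)$ is a suitable $\psi$. If $(\xi,\xi')$ is an optimal coupling of $\mu$ and $\nu$, both $\phi(\nu)-\phi(\mu)$ and $\int\psi\,d(\nu-\mu)$ are within $\frac L2W_2^2(\mu,\nu)$ of $\EE[\nabla\psi(\xi)\cdot(\xi'-\xi)]$. This gives \eqref{eq:flat}.

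With a parameter $t$, the functions $\nabla\psi_{1/n}$ are bounded in $L^2(dt\otimes e^{-|y|^2}dy)$ by \eqref{eq:growth}. By Mazur's lemma, convex combinations of the tails of this sequence converge strongly. Along a subsequence they converge locally uniformly in $y$, for almost every $t$. We take the limit as $\nabla\psi$.
\end{proof}

Formula \eqref{eq:version} also shows that the values of $\partial_\mu\phi(\mu)$ on the support of $\mu$ are jointly measurable in all parameters. These are the only values that will matter.

\subsection{Smooth Substitutes for the Wasserstein Distance}
The first lemma is an application of the regularization of Lasry and Lions \cite{LL}.

\begin{lemma}\label{le:LL}
Let $\mu\in\cP_2$ and let $e$ be a unit vector. There is a $4$-smooth function $\Phi$ such that
\[
W_2^2(\nu,\mu)\le\Phi(\nu)\le2W_2^2(\nu,\mu),\qquad\nu\in\cP_2 .
\]
The function $\Theta(\nu)=\frac12\,e\cdot(\bar\nu-\bar\mu)\,\Phi(\nu)^{1/2}$ is also $4$-smooth. Both functions vanish at $\mu$, and so do their derivatives.
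\end{lemma}

\begin{proof}
Let $\Phi(\nu)=\sup_{\nu'}[W_2^2(\nu',\mu)-2W_2^2(\nu,\nu')]$. The bounds follow from the choice $\nu'=\nu$ and from the triangle inequality. The distance in $L^2$ from $\xi$ to the set of variables with law $\nu'$ is $W_2(\PP_\xi,\nu')$. Hence
\[
\tilde\Phi(\xi)=\sup_{\eta\in L^2}\bigl[\rho(\eta)-2\|\xi-\eta\|^2\bigr],\qquad\rho(\eta)=W_2^2(\PP_\eta,\mu),
\]
and $\rho-\|\cdot\|^2$ is concave. The function $\tilde\Phi+2\|\cdot\|^2$ is a supremum of affine functions, so it is convex. The function
\[
\tilde\Phi(\xi)-2\|\xi\|^2=\sup_\eta\bigl[\rho(\eta)-\|\eta\|^2-\|\eta-2\xi\|^2\bigr]
\]
is concave, because the bracket is jointly concave. Being locally bounded, $\tilde\Phi$ therefore has a $4$-Lipschitz derivative \cite{LL}.

Set $s=\tilde\Phi^{1/2}$ and $l(\xi)=e\cdot(\EE\xi-\bar\mu)$, so that $|l|\le s$. Since $\tilde\Phi\ge0$, we have $\|D\tilde\Phi\|\le\sqrt8\,s$, and $s$ is $\sqrt2$-Lipschitz. The derivative of $ls$ is $se+\frac l{2s}D\tilde\Phi$ where $s>0$, and is $0$ where $s=0$. Denote the values at $\xi'$ with a prime, and suppose that $0<s'\le s$. Then $|l/s-l'/s'|\le(1+\sqrt2)\|\xi-\xi'\|/s$, so that
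\[
\Bigl\|\frac lsD\tilde\Phi-\frac{l'}{s'}D\tilde\Phi'\Bigr\|\le\bigl(4+\sqrt8(1+\sqrt2)\bigr)\|\xi-\xi'\|.
\]
The same bound is clear if $s'=0$. So $D(ls)$ is $7$-Lipschitz.
\end{proof}

The second lemma contains the inequality between the Wasserstein and Zolotarev distances of Bo\l botowski and Bouchitt\'e \cite{BB}. What matters to us is that the test function also has a small gradient.

\begin{lemma}\label{le:test}
For $\mu,\nu\in\cP_2$, there is a function $h$ with a $2$-Lipschitz gradient such that
\[
\int h\,d(\nu-\mu)\ge\frac12W_2^2(\mu,\nu),\qquad\int|\nabla h|^2d\mu\le4W_2^2(\mu,\nu).
\]
\end{lemma}

\begin{proof}
An optimal coupling is carried by the subdifferential of a lower semicontinuous convex function $\varphi$. Let $\varphi_1(z)=\min_x[\varphi(x)+\frac12|z-x|^2]$ and $h(z)=\varphi_1(2z)-|z|^2$. Since $0\le D^2\varphi_1\le I$, the gradient of $h$ is $2$-Lipschitz. If $y\in\partial\varphi(x)$, then $\nabla\varphi_1(x+y)=y$, so that $\nabla h(\frac{x+y}2)=y-x$. It follows that $h(y)-h(x)\ge\frac12|y-x|^2$ and $|\nabla h(x)|\le2|y-x|$. We integrate these inequalities against the coupling.
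\end{proof}

\subsection{Empirical Measures}

\begin{theorem}\label{th:empirical}
Let $q>4$ and $\mu\in\cP_q$, and let $\mu^N$ be the empirical measure of $N$ independent samples of $\mu$. Then
\[
\EE\bigl[W_2^2(\mu^N,\mu)\bigr]\le C(d,q)\Bigl(\int|x|^qd\mu\Bigr)^{2/q}N^{-2/\max(d,4)} .
\]
\end{theorem}

For $d\ne4$ this is contained in \cite[Theorem 1]{FG}. For $d=4$, that theorem has an extra factor $\log(1+N)$. To remove it, we write the smoothed fluctuation of $\mu^N$ as a divergence, as in \cite{AST}, and we measure the flux with a weight adapted to $\mu$.

\subsection{Proof of Theorem \ref{th:empirical} for $d=4$}
{\ }

\textit{First Step.} Assume that $\mu$ is carried by the closed unit ball. Let $\Delta=\mu^N-\mu$, and let $h$ be given by Lemma \ref{le:test} for $\nu=\mu^N$. Set $\rho_j=2^{-j}$, and choose $n\ge0$ with $\rho_n\le N^{-1/4}<2\rho_n$. Let $\chi$ be a smooth even probability density supported in the unit ball, and let $\chi_\rho=\rho^{-4}\chi(\cdot/\rho)$. We have $\chi_{1/2}-\chi_1=\operatorname{div}V$, where $V(x)=\int_{1/2}^1s^{-1}x\chi_s(x)ds$. With $V_\rho=\rho^{-3}V(\cdot/\rho)$, this gives
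\[
\chi_{\rho_n}*\Delta=\chi_1*\Delta+\operatorname{div}\mathcal V,\qquad\mathcal V=\sum_{0\le j<n}V_{\rho_j}*\Delta .
\]
All these functions are supported in the ball $B_2$ of radius $2$, where $|\nabla h|\le C$. Also $|h-h*\chi_{\rho_n}|\le C\rho_n^2$, and $\chi_1*\Delta$ has zero integral. Hence
\begin{equation}\label{eq:flux}
\frac12W_2^2(\mu^N,\mu)\le C\rho_n^2+C\int|\chi_1*\Delta|\,dx+\int|\nabla h|\,|\mathcal V|\,dx .
\end{equation}
The first two terms have expectation at most $CN^{-1/2}$. Define the deterministic functions
\[
\theta_j(x)=\frac{\mu(B(x,\rho_j))}{\rho_j^4},\quad
S=\sum_{0\le j<n}\frac{\sqrt{\theta_j}}{\rho_j},\quad
A=1+\max_{j\le n}\sqrt{\theta_j},\quad
\omega=\frac{\rho_n^2S^2}A .
\]
The weak type inequality for the Hardy-Littlewood maximal function gives $|\{A>1+s\}|\le Cs^{-2}$, so that $\int_{B_2}A\le C$. By independence, $\EE|V_{\rho_j}*\Delta|^2\le CN^{-1}\rho_j^{-2}\theta_j$. Therefore $\EE|\mathcal V|^2\le CS^2/N$, and
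\begin{equation}\label{eq:fluxbound}
\EE\int_{\{S>0\}}\frac{|\mathcal V|^2}\omega\,dx\le\frac C{N\rho_n^2}\int_{B_2}A\,dx\le CN^{-1/2}.
\end{equation}

\textit{Second Step.} We claim that
\begin{equation}\label{eq:weight}
\int|\nabla h|^2\omega\,dx\le C\int|\nabla h|^2d\mu+C\rho_n^2 .
\end{equation}
Fix $x$ with $S=S(x)>0$. The terms of $S$ for which $\rho_j>4A/S$ are at most $A/\rho_j$, so they add up to at most $S/2$. Since $\sum_{j<n}(\rho_n/\rho_j)^{1/2}\le4$, there is an index $j$ such that
\[
\rho_j\le\frac{4A}S,\qquad\frac{\sqrt{\theta_j}}{\rho_j}\ge\frac S8\Bigl(\frac{\rho_n}{\rho_j}\Bigr)^{1/2}.
\]
The first inequality gives $\rho_j^2\omega\le16\rho_n^2A$. The second one, with $A\ge1$, gives $\omega\le64(\rho_n/\rho_j)\theta_j$. We average the bound $|\nabla h(x)|^2\le2|\nabla h(y)|^2+8\rho_j^2$ over $y\in B(x,\rho_j)$ with respect to $\mu$, and multiply by $\omega(x)$. We obtain
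\[
|\nabla h(x)|^2\omega(x)\le128\sum_{0\le i<n}\frac{\rho_n}{\rho_i}\,\rho_i^{-4}\int_{B(x,\rho_i)}|\nabla h|^2d\mu+128\rho_n^2A(x).
\]
Integration over $B_2$ proves \eqref{eq:weight}.

By Lemma \ref{le:test} and the Cauchy-Schwarz inequality, the last term in \eqref{eq:flux} is now at most $C(W_2(\mu^N,\mu)+\rho_n)(\int_{\{S>0\}}|\mathcal V|^2/\omega)^{1/2}$. Young's inequality and \eqref{eq:fluxbound} give $\EE W_2^2(\mu^N,\mu)\le CN^{-1/2}$.
\vskip 2pt

\textit{Third Step.} For a general $\mu$ we use dyadic shells, as in \cite{DSS,FG}. By scaling, assume that $\int|x|^qd\mu\le1$. Let $p_j$ and $\hat p_j$ be the masses given by $\mu$ and $\mu^N$ to $\{2^{j-1}<|x|\le2^j\}$, or to the unit ball if $j=0$. In each shell, we couple a mass $p_j\wedge\hat p_j$ of the two conditional laws optimally. We couple the remaining mass arbitrarily, at a cost of at most $2\sum_j4^j|p_j-\hat p_j|$. Conditionally on $(\hat p_j)_j$, the previous steps apply in each shell, with $N\hat p_j$ samples. Thus
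\[
\EE W_2^2(\mu^N,\mu)\le C\sum_j4^j\,\EE\Bigl[\sqrt{\hat p_j/N}+|p_j-\hat p_j|\Bigr]\le\frac C{\sqrt N}\sum_j4^j\sqrt{p_j}.
\]
The series is bounded because $p_j\le2^{-(j-1)q}$ and $q>4$. \qed

\section{\textbf{Structure of the Forward-Backward System}}

\subsection{A Linearized Control Problem}\label{ss:linear}
We apply Lemma \ref{le:potential} to the function $\nu\mapsto\EE f(t,X_t,\nu,\alpha_t)$ at $\mu_t$, and to $\nu\mapsto\EE g(X_T,\nu)$ at $\mu_T$. Call the resulting potentials $\psi_t$ and $\psi^g$. Fix $\iota\in\{0,1\}$. We consider the standard control problem with state $z=(x,p)\in\RR^{2d}$, control $a\in\RR^k$, and drift, volatility and costs
\begin{gather*}
B(t,z,a)=\bigl(b(t,x,\mu_t,a),0\bigr),\qquad
\Sigma(t,z,a)=\bigl(\sigma(t,x,\mu_t,a)+\iota\sigma_1(t)p,0\bigr),\\
F(t,z,a)=f(t,x,\mu_t,a)+\psi_t(x)+\EE[c_t]\cdot x,\qquad G(z)=g(x,\mu_T)+\psi^g(x).
\end{gather*}
The variable $p$ will stand for the fluctuation of the empirical mean. When $\iota=0$, nothing depends on it.

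The functions $F(t,\cdot)-\lambda|a|^2$ and $G$ are convex, with uniformly Lipschitz gradients. Moreover, $F(t,0,0)$ is bounded and $\nabla F(t,0,0)$ is square integrable in $t$. Let $u(t,z)$ be the value function. It is bounded above by the cost of the zero control, and below by coercivity, so that $|u|\le C(1+|z|^2)$. The state is affine in the pair formed by the initial point and the control. Hence $u(t,\cdot)$ is convex. For a fixed control, the cost minus $\Lambda|z|^2/2$ is concave in $z$, for a constant $\Lambda$, and this property passes to the infimum. Increasing $\Lambda$ if needed, we get
\begin{equation}\label{eq:C11}
0\le D^2u\le\Lambda I,\qquad|\nabla u(t,z)|\le\Lambda(1+|z|).
\end{equation}

Set $\zeta_t=(X_t,0)$ and $P_t=(Y_t,\iota\,\EE[\int_t^T\sigma_1^\dagger Z_sds|\cF_t])$. Let $Q$ be the martingale integrand of $P$; its first block is $Z$. By \eqref{eq:fbsde}, the control $\alpha$ drives $\zeta$, and $(P,Q)$ is an adjoint pair. That is, with $H=B\cdot P_t+\Sigma\cdot Q_t+F$,
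\begin{equation}\label{eq:adjoint}
dP_t=-\partial_zH(t,\zeta_t,\alpha_t)dt+Q_tdW_t,\quad P_T=\nabla G(\zeta_T),\quad\partial_aH(t,\zeta_t,\alpha_t)=0 .
\end{equation}
Let $\zeta'$ be any controlled trajectory on $[t,T]$. By convexity and It\^o's formula for $P\cdot(\zeta'-\zeta)$, its cost exceeds that of $\zeta$ by at least $\EE[P_t\cdot(\zeta'_t-\zeta_t)]$. The optimal cost from a square integrable $\cF_t$-measurable initial state $\zeta_t'$ is $\EE u(t,\zeta'_t)$. We first take $\zeta'_t=\zeta_t$, and then differentiate in $\zeta'_t$. We obtain
\begin{equation}\label{eq:dpp}
\EE u(t,\zeta_t)=\EE\Bigl[\int_t^TF(s,\zeta_s,\alpha_s)ds+G(\zeta_T)\Bigr],\qquad P_t=\nabla u(t,\zeta_t).
\end{equation}

\subsection{Representation and Growth of the Solution}

\begin{theorem}\label{th:structure}
There is a measurable function $\hat z$ such that, $dt\otimes d\PP$ almost everywhere,
\[
Z_t=\hat z(t,X_t),\qquad|Y_t|+|Z_t|+|\alpha_t|\le C(1+|X_t|).
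\]
In particular, $\EE\sup_t|X_t|^r<\infty$ for every $r\ge2$ such that $\mu_0\in\cP_r$.
\end{theorem}

\begin{proof}
By \eqref{eq:C11} and \eqref{eq:dpp}, we have $Y_t=v(t,X_t)$, where $v(t,x)=\partial_xu(t,x,0)$ is monotone and $\Lambda$-Lipschitz in $x$, with linear growth. Write $s_t=\sigma(t,X_t,\mu_t,\alpha_t)$. Almost every $t$ is a Lebesgue point of $t\mapsto(s_t,Z_t)$ in the mean square sense. At such a time, as $h\searrow0$,
\begin{equation}\label{eq:increments}
(X_{t+h}-X_t,\,Y_{t+h}-Y_t)=(s_t,Z_t)(W_{t+h}-W_t)+o(\sqrt h)\quad\text{in }L^2(\PP).
\end{equation}
We apply the Lipschitz and monotonicity inequalities for $v(t+h,\cdot)$ to two conditionally independent copies of $X_{t+h}$ given $\cF_t$. We take conditional expectations, divide by $2h$ and let $h\to0$. This gives
\[
|Z_t|\le\Lambda|s_t|,\qquad Z_t\cdot s_t\ge0 .
\]
Hence $-Z_t\cdot\sigma_3\alpha_t\le Z_t\cdot\sigma(t,X_t,\mu_t,0)\le C(1+|X_t|+|\alpha_t|)(1+|X_t|)$. By (B4) and the last line of \eqref{eq:fbsde},
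\begin{align*}
2\lambda|\alpha_t|^2&\le\alpha_t\cdot\bigl[\partial_\alpha f(t,X_t,\mu_t,\alpha_t)-\partial_\alpha f(t,X_t,\mu_t,0)\bigr]\\
&\le C(1+|X_t|+|\alpha_t|)(1+|X_t|).
\end{align*}
This proves the bound on $\alpha$, and then the bound on $Z$. The moment estimate follows from the Burkholder-Davis-Gundy and Gronwall inequalities.

By unique solvability on $[t,T]$, the variable $Y_{t+h}$ is a function of $X_t$ and of the increments of $W$ after $t$. So $h^{-1}\EE[(Y_{t+h}-Y_t)(W_{t+h}-W_t)^\dagger|\cF_t]$ is a function of $X_t$. It converges to $Z_t$ in $L^1$ by \eqref{eq:increments}. We may thus take for $\hat z$ the conditional expectation of $Z$ given $(t,X_t)$ under $dt\otimes d\PP$.
\end{proof}

\begin{remark}\label{re:notlip}
The function $\hat z$ need not be Lipschitz in $x$ uniformly in $t$. Take $d=m=k=1$, $b=0$, $\sigma=1+\alpha$, $f=\alpha^2/2$ and $g=(x^+)^2/2$. Then $Z=-\alpha$, so that $S=X+Y$ is a Brownian motion and $X_T=S_T-\frac12S_T^+$. Since $X$ is a martingale, $X_t$ is an increasing function of $S_t$ with slope in $[\frac12,1]$, and $Z_t=\frac12\mathcal N(S_t/\sqrt{T-t})$, where $\mathcal N$ is the standard normal distribution function. The Lipschitz constant of $\hat z(t,\cdot)$ is therefore of order $(T-t)^{-1/2}$.
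\end{remark}

\subsection{Lipschitz Approximations of the Optimal Feedback}
By Theorem \ref{th:structure} and \eqref{eq:growth}, $\nabla F(t,0,0)$ is bounded after a modification on a null set of times.

\begin{lemma}\label{le:hjb}
There are functions $w_n\in C^{1,2}([0,T)\times\RR^{2d})$, and measurable feedbacks $a_n(t,z)$, each Lipschitz in $z$ uniformly in $t$, with the following properties. The constants do not depend on $n$.
\begin{itemize}
\item[(a)] $0\le D^2w_n\le CI$, $|w_n|\le C(1+|z|^2)$ and $|a_n|\le C(1+|z|)$.
\item[(b)] $w_n\to u$ and $\nabla w_n\to\nabla u$ locally uniformly in $z$, for each $t$.
\item[(c)] Let $h_n(t,z,a)=B\cdot\nabla w_n+\frac12\Sigma\cdot(D^2w_n\Sigma)+F$, and let
\[
R_n(t,z)=\bigl|\partial_tw_n+h_n(t,z,a_n(t,z))\bigr|+\bigl|\partial_ah_n(t,z,a_n(t,z))\bigr|^2 .
\]
Then $R_n\le C(1+|z|^2)$, and $\int_0^T\sup_{|z|\le\rho}R_n\,dt\to0$ for every $\rho$.
\end{itemize}
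When $\iota=0$, the functions $w_n$ and $a_n$ do not depend on $p$.
\end{lemma}

\begin{proof}
We extend $B$, $\Sigma$ and $F$ periodically in time, and mollify them in time at scale $1/n$. For each compact set $\mathcal K\subset\RR^{2d}\times\RR^k$, the mollified functions converge in $L^2(0,T;C^1(\mathcal K))$. We add $1/n$ times an independent $2d$-dimensional Brownian motion to the state, and we restrict the controls to $|a|\le n$. Let $w_n$ be the resulting value function on $[-1,T]\times\RR^{2d}$. The proof of \eqref{eq:C11} gives the bounds on $w_n$ in (a), and hence $|\nabla w_n|\le C(1+|z|)$. By dynamic programming \cite{FS}, $w_n$ is a continuous viscosity solution of
\[
\partial_tw_n+\frac1{2n^2}\operatorname{tr}D^2w_n+\min_{|a|\le n}h_n^*(t,z,a)=0,\qquad w_n(T,\cdot)=G,
\]
where $h_n^*$ is defined like $h_n$, with the mollified coefficients.

We use the interior Evans-Krylov theorem \cite{Krylov,Wang} in the following form. A continuous viscosity solution of a Bellman equation with a compact control set is of class $C^{1,2}$, provided that the diffusion matrices are locally uniformly positive definite and that the coefficients are continuous, and locally Lipschitz in $(t,z)$ uniformly in the control. Thus $w_n$ is a classical solution for $t<T$.

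Since $D^2w_n\ge0$, the function $h_n^*-\lambda|a|^2$ is convex in $a$. The minimizer $a_n^*(t,z)$ is therefore unique and continuous, and
\[
2\lambda|a_n^*|\le|\partial_ah_n^*(t,z,0)|\le C(1+|z|).
\]
In particular, $\partial_ah_n^*(t,z,a_n^*)=0$ for $|z|\le\rho$ once $n$ is large. Let $a_n$ be a mollification of $a_n^*$ in $z$, at a scale less than $1$ and so small that $|a_n-a_n^*|\le1/n$ for $0\le t\le T-1/n$ and $|z|\le n$. As $a_n^*$ is bounded, $a_n$ is Lipschitz in $z$ uniformly in $t$. This completes (a). Property (c) follows from the equation, from (a), and from the convergence of the mollified coefficients.

The cost of a fixed bounded control converges as $n\to\infty$, and bounded controls are dense. Hence $\limsup w_n\le u$. Conversely, let $\zeta^n$ be the trajectory of the original problem started from $(t,z)$ with the feedback $a_n$. It\^o's formula gives $u(t,z)\le w_n(t,z)+\EE\int_t^TR_n(s,\zeta^n_s)ds$. The fourth moments of $\sup_s|\zeta^n_s|$ are bounded by (a), so the last term tends to $0$ by (c). Thus $w_n\to u$ pointwise, and (b) follows by convexity.
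\end{proof}

\section{\textbf{Propagation of Chaos and Approximate Optimality}}

\subsection{Main Result}

\begin{theorem}\label{th:main}
Assume (B1-4), let $\mu_0\in\cP_q$ with $q>4$, and let $r_N=N^{-2/\max(d,4)}$.
\begin{itemize}
\item[(i)] For all $N\ge1$, we have $|V^N-J|\le Cr_N$.
\item[(ii)] For each $N$, there is a measurable function $a^N(t,x,y)$, Lipschitz in $(x,y)$ uniformly in $t$ and bounded by $C(1+|x|+|y|)$, such that the closed loop strategy $\beta^i_t=a^N(t,U^i_t,\av{U_t})$ satisfies
\[
J^N(\beta)\le V^N+Cr_N .
\]
The function $a^N$ can be chosen independent of $y$ if $\sigma_3\equiv0$, or if $\sigma_1=\sigma_3\Gamma$ for a bounded measurable $\Gamma:[0,T]\to\RR^{k\times d}$, and in particular if $\sigma_1\equiv0$. When $\sigma_3\equiv0$, one may take the feedback of \cite[Theorem 6.2]{CD}.
\item[(iii)] The rate is optimal for every $d\ge1$. There are data for which $V^N-J\ge cr_N$ for all $N$. There are also data for which, when $N$ is large, $J-V^N\ge cr_N$ and the feedback of \cite[Theorem 6.2]{CD} costs at least $V^N+cr_N$. For $d\ge4$, both examples have $\sigma=I_d$ and $\mu_0=\delta_0$.
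\end{itemize}
\end{theorem}

The Lipschitz constant of $a^N$ may depend on $N$; compare with Remark \ref{re:notlip}. Parts (i) and (ii) rest on two propositions, which are proved in the next subsections.

\begin{proposition}\label{pr:compare}
Every strategy $\beta$ satisfies
\[
\frac\lambda2\|\beta-\underline\alpha\|^2-C\varepsilon_N\le J^N(\beta)-J\le C\|\beta-\underline\alpha\|^2+C\varepsilon_N .
\]
\end{proposition}

\begin{proposition}\label{pr:feedback}
There is a function $a^N$ of the form described in Theorem \ref{th:main}(ii) whose closed loop strategy satisfies $\|\beta-\underline\alpha\|^2\le C/N$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{th:main}(i) and (ii)]
The two propositions give both bounds with $\varepsilon_N$ in place of $r_N$. By Theorem \ref{th:structure}, the moments of order $q$ of $\mu_t$ are bounded in $t$. Theorem \ref{th:empirical} then gives $\varepsilon_N\le Cr_N$.
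\end{proof}

Part (iii) is proved in Subsection \ref{ss:sharp}. From now on, given a strategy $\beta$, we write
\[
\gamma^i=\beta^i-\alpha^i,\qquad D^i=U^i-X^i,\qquad p_t=\av{U_t}-\bar\mu_t .
\]
We have $D^i_0=0$ and
\begin{equation}\label{eq:D}
dD^i_t=(b_1p_t+b_2D^i_t+b_3\gamma^i_t)dt+(\sigma_1p_t+\sigma_2D^i_t+\sigma_3\gamma^i_t)dW^i_t .
\end{equation}
The variable $p_t-\av{D_t}=\av{X_t}-\bar\mu_t$ is centered, with variance at most $C/N$. Gronwall's lemma therefore gives
\begin{equation}\label{eq:stab}
\EE\av{|D_t|^2}+\EE|p_t|^2\le C\int_0^t\EE\av{|\gamma_s|^2}ds+\frac CN .
\end{equation}

\subsection{Proof of Proposition \ref{pr:compare}}
We give the details for $f$. The terminal cost is treated in the same way, with $Y^i_T$ in the role of $K^i_t$.
\vskip 2pt

\textit{First Step.} We show that, for almost every $t$,
\begin{equation}\label{eq:iid}
\bigl|\EE f(t,X^i_t,\mu^N_t,\alpha^i_t)-\EE f(t,X_t,\mu_t,\alpha_t)\bigr|\le C\varepsilon_N .
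\end{equation}
Condition on $(X^i_t,\alpha^i_t)=(x,a)$, and apply Lemma \ref{le:potential} to $f(t,x,\cdot,a)$ at $\mu_t$. The conditional mean of $\int\psi\,d(\mu^N_t-\mu_t)$ is $N^{-1}(\psi(x)-\int\psi\,d\mu_t)$. By \eqref{eq:growth}, its absolute value is at most $CN^{-1}(1+|x|^2+|a|^2)$. So \eqref{eq:iid} follows from \eqref{eq:flat} and Theorem \ref{th:structure}.
\vskip 2pt

\textit{Second Step.} We omit the time variable, and set
\begin{gather*}
A^i=\partial_\alpha f(X^i,\mu,\alpha^i),\qquad\hat A^i=\partial_\alpha f(X^i,\mu^N,\alpha^i),\\
\hat K^i=\partial_xf(X^i,\mu^N,\alpha^i)+\frac1N\sum_{j=1}^N\partial_\mu f(X^j,\mu^N,\alpha^j)(X^i).
\end{gather*}
We lift $\mu^N$ and $\nu^N$ to $X^\vartheta$ and $U^\vartheta$, where $\vartheta$ is uniform on $\{1,\dots,N\}$. Then (B3) and (B4), averaged over $i$, give
\begin{equation}\label{eq:taylor}
\begin{split}
\lambda\av{|\gamma|^2}&\le\av{f(U,\nu^N,\beta)-f(X,\mu^N,\alpha)-\hat K\cdot D-\hat A\cdot\gamma}\\
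&\le L\av{|\gamma|^2+|D|^2}.
\end{split}
\end{equation}
Let $K^i$ and $c^i$ be the copies of $K$ and $c$. We claim that
\begin{equation}\label{eq:gradients}
\EE\av{|\hat A-A|^2+|\hat K-K|^2}\le C\varepsilon_N .
\end{equation}
By (B3) and \eqref{eq:lip}, replacing $\mu^N$ with $\mu$ in $\hat A$ and $\hat K$ makes an error of at most $CW_2^2(\mu^N,\mu)$ in the average of the squares. Given $X^i$, the variables $\partial_\mu f(X^j,\mu,\alpha^j)(X^i)$ with $j\ne i$ are independent, and their common mean is the second term of $K^i$. By \eqref{eq:growth}, these variables and the diagonal term have bounded second moments. The remaining error is thus at most $C/N$.
\vskip 2pt

\textit{Third Step.} We apply It\^o's formula to $Y^i\cdot D^i$, using \eqref{eq:fbsde} and \eqref{eq:D}, and we average over $i$. The terms in $b_2$ and $\sigma_2$ cancel, and $b_3^\dagger Y^i+\sigma_3^\dagger Z^i=-A^i$. Since $\EE\av{D_t}=\EE p_t$, we obtain
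\[
\EE\av{Y_T\cdot D_T}+\EE\int_0^T\av{K_t\cdot D_t+A_t\cdot\gamma_t}dt=\EE\int_0^Tp_t\cdot\bigl(\av{c_t}-\EE c_t\bigr)dt .
\]
By independence and \eqref{eq:stab}, the right-hand side is at most $CN^{-1/2}(\|\gamma\|+N^{-1/2})$ in absolute value. Combining this with \eqref{eq:stab}--\eqref{eq:gradients} and their terminal counterparts, we get
\[
\lambda\|\gamma\|^2-\mathcal R\le J^N(\beta)-J\le C\|\gamma\|^2+\mathcal R,\qquad\mathcal R=C\sqrt{\varepsilon_N}\,\|\gamma\|+C\varepsilon_N .
\]
Young's inequality completes the proof. \qed

\subsection{Proof of Proposition \ref{pr:feedback}}
If $\sigma_3\equiv0$, then $\alpha_t$ is a uniformly Lipschitz function of $X_t$, with linear growth. This is the feedback of \cite[Theorem 6.2]{CD}. It gives $|\gamma^i|\le C|D^i|$, and we conclude by \eqref{eq:stab} and Gronwall's lemma.

In the remaining cases, we cannot rely on a Lipschitz constant for the feedback. We measure the distance between trajectories with the convexity gap of the value function instead. Take $\iota=0$ if $\sigma_1=\sigma_3\Gamma$, and $\iota=1$ otherwise. Fix $N$, let $(w_n,a_n)$ be given by Lemma \ref{le:hjb}, and consider the strategy
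\[
\beta^i_t=a_n(t,\eta^i_t),\qquad\eta^i_t=(U^i_t,p_t).
\]
The system \eqref{eq:players} then has Lipschitz coefficients, so it is well posed. By (a), we have $\EE\sup_t|\eta^i_t|^4\le C$, uniformly in $n$ and $N$. Below, $o(1)$ denotes a quantity which tends to $0$ as $n\to\infty$, for fixed $N$ and $t$.
\vskip 2pt

\textit{First Step.} The process $\eta^i$ is a perturbed trajectory of the linearized problem:
\[
d\eta^i_t=\bigl[B(t,\eta^i_t,\beta^i_t)+\pi_t\bigr]dt+\bigl[\Sigma(t,\eta^i_t,\beta^i_t)+\pi'_t\bigr]dW^i_t+(0,dM_t),
\]
where
\begin{gather*}
\pi_t=\bigl(b_1p_t,\;(b_1+b_2)p_t+b_3(\av{\beta_t}-\EE\alpha_t)\bigr),\qquad\pi'_t=\bigl((1-\iota)\sigma_1p_t,\;0\bigr),\\
dM_t=\frac1N\sum_{j=1}^N\sigma(t,U^j_t,\nu^N_t,\beta^j_t)dW^j_t .
\end{gather*}
Let $(\zeta^i,P^i,Q^i)$ be the copies of the processes of Subsection \ref{ss:linear}, and set
\[
\cB^i_t=w_n(t,\eta^i_t)-u(t,\zeta^i_t)-P^i_t\cdot(\eta^i_t-\zeta^i_t).
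\]
By (b), \eqref{eq:C11} and \eqref{eq:dpp}, we have $\EE\cB^i_t\ge-o(1)$ and $\EE\cB^i_0\le C/N+o(1)$.

We expand the first term of $\cB^i$ by It\^o's formula and (c), the expectation of the second by \eqref{eq:dpp}, and the third by It\^o's formula and \eqref{eq:adjoint}. The brackets of $M$ with itself and with $W^i$ carry a factor $1/N$. Since $D^2w_n$ is bounded and $Q^i$ is square integrable, they contribute at most $C/N$. The terms containing $F$ add up to
\[
-\bigl[F(s,\eta^i_s,\beta^i_s)-F(s,\zeta^i_s,\alpha^i_s)-\nabla F(s,\zeta^i_s,\alpha^i_s)\cdot(\eta^i_s-\zeta^i_s,\gamma^i_s)\bigr]\le-\lambda|\gamma^i_s|^2 .
\]
Therefore, for $t<T$,
\begin{equation}\label{eq:bregman}
\lambda\,\EE\int_0^t|\gamma^i_s|^2ds\le\EE\int_0^t\bigl[T^i_{1}(s)+T^i_{2}(s)+C|p_s|^2\bigr]ds+\frac CN+o(1),
\end{equation}
where
\[
T^i_1(s)=\bigl(\nabla w_n(s,\eta^i_s)-P^i_s\bigr)\cdot\pi_s,\qquad
T^i_2(s)=\bigl(D^2w_n(s,\eta^i_s)\Sigma(s,\eta^i_s,\beta^i_s)-Q^i_s\bigr)\cdot\pi'_s .
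\]

\textit{Second Step.} By (a), (b) and \eqref{eq:dpp},
\begin{equation}\label{eq:gradw}
|\nabla w_n(s,\eta^i_s)-P^i_s|\le C(|D^i_s|+|p_s|)+\delta^i_n(s),
\end{equation}
where $\delta^i_n\to0$ in $L^2(dt\otimes d\PP)$. Also $\EE|\pi_s|^2\le C(\EE|p_s|^2+\EE\av{|\gamma_s|^2}+1/N)$. These two bounds control $T_1^i$.

If $\iota=1$, then $T^i_2=0$. If $\iota=0$, then $T_2^i(s)$ is the inner product of $\Gamma p_s$ with $\sigma_3^\dagger(\partial^2_{xx}w_n\,\sigma(s,U^i_s,\mu_s,\beta^i_s)-Z^i_s)$. By the definition of $h_n$ and the last line of \eqref{eq:fbsde}, this vector equals
\[
\partial_ah_n(s,\eta^i_s,\beta^i_s)-b_3^\dagger\bigl(\partial_xw_n(s,\eta^i_s)-Y^i_s\bigr)-\bigl(\partial_aF(s,\eta^i_s,\beta^i_s)-\partial_aF(s,\zeta^i_s,\alpha^i_s)\bigr).
\]
By (c) and \eqref{eq:gradw}, it is bounded by $C(|D^i_s|+|p_s|+|\gamma^i_s|)$, up to a term which tends to $0$ in $L^2(dt\otimes d\PP)$.

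We average \eqref{eq:bregman} over $i$ and use Young's inequality. We obtain
\[
\frac\lambda2\int_0^t\EE\av{|\gamma_s|^2}ds\le C\int_0^t\bigl(\EE\av{|D_s|^2}+\EE|p_s|^2\bigr)ds+\frac CN+o(1).
\]
The function $\varphi(t)=\limsup_n\int_0^t\EE\av{|\gamma_s|^2}ds$ is Lipschitz, because the integrands are uniformly bounded. By \eqref{eq:stab} and Fatou's lemma, $\varphi(t)\le C\int_0^t\varphi(s)ds+C/N$. Hence $\varphi(T)\le C/N$. It remains to set $a^N(t,x,y)=a_n(t,x,y-\bar\mu_t)$, with $n$ large enough. \qed

\subsection{Optimality of the Rate}\label{ss:sharp}
We now prove Theorem \ref{th:main}(iii). Take $k=m=d$ and
\[
b=\alpha,\qquad\sigma=\varsigma I_d,\qquad f=\tfrac12|\alpha|^2,\qquad g(x,\mu)=2\|\mu\|_2^2+\phi(\mu).
\]
For $\phi=0$, the optimal control is $\alpha_t=-4X_t/(1+4(T-t))=-4\EE[X_T|\cF_t]$. Let $\mu_T$ be the corresponding terminal law, and let $e$ be a unit vector.

If $d\ge4$, we take $\varsigma=1$ and $\mu_0=\delta_0$. Then $\mu_T$ is a Gaussian law with a bounded density. Any $N$ balls of radius $cN^{-1/d}$ have total mass at most $1/2$, so that $W_2(\mu^N_T,\mu_T)\ge cN^{-1/d}$. If $d\le3$, we take $\varsigma=0$ and $\mu_0=\frac12(\delta_e+\delta_{-e})$. Then $X_T=X_0/(1+4T)$, and $W_2^2(\mu^N_T,\mu_T)=c\,|S_N/N-\frac12|$, where $S_N$ is binomial with parameters $N$ and $1/2$. In both cases,
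\begin{equation}\label{eq:lower}
\EE\,W_2(\mu^N_T,\mu_T)\ge c\sqrt{r_N}.
\end{equation}

Now let $\phi$ be one of the functions $\Phi$ and $\Theta$ which Lemma \ref{le:LL} associates with $\mu_T$. Since $\phi$ is $4$-smooth, (B1-4) hold. Since $\phi$ and its derivative vanish at $\mu_T$, the solution of \eqref{eq:fbsde} and the cost $J$ are the same as for $\phi=0$. The dynamics do not interact, so the feedback of \cite[Theorem 6.2]{CD} produces the strategy $\underline\alpha$. We expand the squares in the cost. The linear terms cancel by the formula for $\alpha$, and we find
\begin{equation}\label{eq:example}
J^N(\beta)=J+\frac12\|\gamma\|^2+2\,\EE\av{|D_T|^2}+\EE\,\phi(\nu^N_T).
\end{equation}

For $\phi=\Phi$, the last two terms add up to at least $\EE[W_2^2(\nu^N_T,\mu^N_T)+W_2^2(\nu^N_T,\mu_T)]$. Hence
\begin{equation}\label{eq:plus}
V^N-J\ge\frac12\,\EE\,W_2^2(\mu^N_T,\mu_T),
\end{equation}
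which is at least $cr_N$ by \eqref{eq:lower}.

For $\phi=\Theta$, take $\gamma^i=-\kappa e/T$ with $0\le\kappa\le\sqrt{r_N}$, so that $D^i_T=-\kappa e$. Let $l_N=e\cdot(\av{X_T}-\bar\mu_T)$. Then $\Theta(\nu^N_T)=\frac12(l_N-\kappa)\Phi(\nu^N_T)^{1/2}$, with
\[
W_2(\mu^N_T,\mu_T)-\kappa\le\Phi(\nu^N_T)^{1/2}\le\sqrt2\bigl(W_2(\mu^N_T,\mu_T)+\kappa\bigr).
\]
The term containing $l_N$ has expectation $O(\sqrt{r_N/N})=o(r_N)$. For $\kappa=0$, this shows that $J^N(\underline\alpha)=J+o(r_N)$. For a general $\kappa$, \eqref{eq:lower} and \eqref{eq:example} give
\[
V^N\le J+C\kappa^2-c\kappa\sqrt{r_N}+o(r_N).
\]
We conclude by taking for $\kappa$ a small multiple of $\sqrt{r_N}$. \qed

\subsection{Deterministic Initial States in Low Dimension}
For $d\ge4$, the rate $r_N$ is optimal even with a deterministic initial state and a non-degenerate additive noise. For $d\le3$, this classical case has a better rate.

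\begin{proposition}\label{pr:lowdim}
Assume that $d\le3$, that $\mu_0=\delta_{x_0}$, and that $\sigma=\sigma_0(t)$ with $\sigma_0\sigma_0^\dagger\ge cI_d$. Then Theorem \ref{th:main}(i) and (ii) hold with $r_N$ replaced by $N^{-2/3}$ if $d=3$, and by $N^{-1+\kappa}$ for any $\kappa>0$ if $d\le2$. The exponent $\min(1,2/d)$ in (i) cannot be improved.
\end{proposition}

\begin{proof}
The last assertion follows from \eqref{eq:plus} for the Gaussian example. Indeed, $\EE W_2^2(\mu^N_T,\mu_T)$ is at least $cN^{-2/d}$, and it is at least $c/N$ by comparison of the means. It remains to estimate $\varepsilon_N$.

The process $X$ solves an equation with additive noise and a Lipschitz drift of linear growth, and has moments of all orders. Fix $t>0$. By \cite[Theorem 1.2]{MPZ}, the law of $X_t$ given $X_s=x$ has a positive density such that
\[
p_s(x,y)\le\frac C{(t-s)^{d/2}}\exp\Bigl(-\frac{|y-\theta_s(x)|^2}{C(t-s)}\Bigr),\qquad|\theta_s(x)|\le C(1+|x|).
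\]
The density of $\mu_t$ is $\mathsf p(y)=\EE p_s(X_s,y)$. Take $\kappa\in(0,1/2)$ and $\tau=N^{-2/\max(d,2)}$, and define the stopping time
\[
S=\inf\bigl\{s\ge0:\ t-s\le\tau(1+|X_s|)^{(d+1)/\kappa}\bigr\}.
\]
For $s<S$, we have $t-s>\tau$, and the Gaussian bound gives
\begin{equation}\label{eq:kernel}
p_s(X_s,y)\le C(t-s)^{\kappa-d/2}\tau^{-\kappa}(1+|y|)^{-d-1}.
\end{equation}
Let $\nu$ be the average over $i\le N$ of the conditional laws of $X^i_t$ given the past of $X^i$ up to the corresponding time $S^i$. Then
\[
\EE W_2^2(\nu,\mu^N_t)\le2\,\EE|X_t-X_S|^2\le C\tau .
\]

Choose $(e_l)_{l\ge1}$ in $C^1_c(\RR^d)$, with a dense span and with gradients orthonormal in $L^2(\mu_t)$. Lemma \ref{le:test} and a truncation of $h$ give
\[
W_2^2(\nu,\mu_t)\le16\sum_l\Bigl|\int e_l\,d(\nu-\mu_t)\Bigr|^2,
\]
a bound of the type found in \cite{Peyre}. The Malliavin derivative $\mathcal D_sX_t$ is bounded, because the noise is additive and the drift is Lipschitz. By independence and the Clark-Ocone formula \cite{Nualart},
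\[
\EE\Bigl|\int e_l\,d(\nu-\mu_t)\Bigr|^2=\frac1N\,\EE\int_0^S\bigl|\EE[\nabla e_l(X_t)^\dagger\mathcal D_sX_t|\cF_s]\bigr|^2ds .
\]
By Bessel's inequality, the sum over $l$ of the integrands is at most $C\int p_s(X_s,y)^2\mathsf p(y)^{-1}dy$. We bound one factor $p_s$ by \eqref{eq:kernel}, and take the expectation of the other. This gives
\[
\EE W_2^2(\mu^N_t,\mu_t)\le C\tau+\frac C{N\tau^\kappa}\int_{\tau\wedge T}^Ts^{\kappa-d/2}ds .
\]
The right-hand side is $O(N^{-2/3})$ if $d=3$, and $O(N^{-1+\kappa})$ if $d\le2$, uniformly in $t$.
\end{proof}

\end{document}
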